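# A short proof of Xu's theorem on Arthur packets for $p$-adic $GSp(2n)$ and $GO(2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bin Xu constructed Arthur packets for quasisplit symplectic and even orthogonal similitude groups over a $p$-adic field. He proved that they are stable, satisfy the twisted endoscopic character relations, and are unique up to twist. We give a short proof of the full theorem. The packet is defined as the support of an endoscopic transfer. A lemma on Jacquet modules shows that this support has the right size and is independent of the endoscopic group. Stability is then deduced from endoscopy.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a $p$-adic field and let $G$ be $Sp(2n)$ or a quasisplit $SO(2n)$. Let $\tilde G$ be the connected similitude group, with $\tilde G=GL(1)$ if $n=0$. We identify groups with their $F$-points. Let $\theta_0$ be trivial for $Sp(2n)$, and the pinned automorphism coming from $O(2n)$ otherwise. Fix a $\theta_0$-stable Whittaker datum.

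As in [Ar, X24], irreducible representations are always taken up to $\theta_0$, and distributions are evaluated on $\theta_0$-invariant functions. A character $\chi$ of $F^\times$ is viewed as a character of $\tilde G$ through the similitude, and $\tilde\pi\chi$ is called a *twist* of $\tilde\pi$. We write $\operatorname{Res}$ for restriction to $G$.

We regard an Arthur parameter $\psi$ of $G$ as an orthogonal representation of $W_F\times SL_2\times SL_2$, of dimension $N=2n+1$ or $2n$. Put $s_\psi=\psi(1,1,-1)$. A semisimple element $s$ of the centralizer of $\psi$ in $\hat G\rtimes\langle\hat\theta_0\rangle$ determines:

- an automorphism $\theta\in\{1,\theta_0\}$, a $\theta$-twisted endoscopic group $H$ of $G$, and a parameter $\psi_H$;
- a character $\omega$, the determinant of $\psi$ on the $(-1)$-eigenspace of $s$, and a $(\theta,\omega)$-twisted endoscopic group $\tilde H$ of $\tilde G$.

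Arthur's packet $\Pi_\psi$ is multiplicity free, by Mœglin [M11]. The character $S_\psi=\sum_{\pi\in\Pi_\psi}\langle s_\psi,\pi\rangle\pi$ is stable, and the transfer of $S_{\psi_H}$ is

$$f\longmapsto\sum_{\pi\in\Pi_\psi}\langle ss_\psi,\pi^+\rangle\operatorname{tr}\big(\pi(f)\pi^+(\theta)\big).\tag{1}$$

Here $\pi^+$ is an extension of $\pi$ to $G\rtimes\langle\theta\rangle$, which exists for every member. See [Ar, Theorems 2.2.1 and 2.2.4] and [X17b, §8].

**Theorem** ([X24, Theorems 1.2 and 6.4]). *For every $G$ and $\psi$, and every extension $\tilde\zeta$ of the central character of $\Pi_\psi$ to $Z(\tilde G)$, there is a set $\tilde\Pi_\psi$ of irreducible representations of $\tilde G$, with central character $\tilde\zeta$, such that the following hold.*

*(i) $\sum_{\tilde\pi\in\tilde\Pi_\psi}\operatorname{Res}\tilde\pi=\sum_{\pi\in\Pi_\psi}\pi$. If $s$ has $\theta=1$ and $\omega=1$, then $\langle s,\pi\rangle$ takes a single value $\langle s,\tilde\pi\rangle$ on the constituents of $\operatorname{Res}\tilde\pi$.*

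*(ii) The character $\sum_{\tilde\pi\in\tilde\Pi_\psi}\langle s_\psi,\tilde\pi\rangle\tilde\pi$ is stable.*

*(iii) Fix any semisimple $s$ and any choice of $\tilde\Pi_{\psi_H}$. After replacing $\tilde\Pi_\psi$ by a twist, the transfer of the stable character of $\tilde\Pi_{\psi_H}$ is*
$$f\longmapsto\sum_{\tilde\pi\in\tilde\Pi_\psi}\operatorname{tr}\big(\tilde\pi(f)\mathcal A_{\tilde\pi}\big).$$
*The isomorphism $\mathcal A_{\tilde\pi}:\tilde\pi\omega\to\tilde\pi^\theta$ is normalized so that the $\tilde\pi$-term restricts to the sum of the terms of (1) with $\pi\subset\operatorname{Res}\tilde\pi$.*

*These properties determine the sets $\tilde\Pi_\psi$ up to twist by $X=\operatorname{Hom}(\tilde G/Z(\tilde G)G,\mathbb C^\times)$.*

In (iii), $H=\prod GL(n_j)\times G_1\times G_2$, and $\tilde H$ is the subgroup of $\prod GL(n_j)\times\tilde G_1\times\tilde G_2$ on which the two similitudes agree. Its packet and stable character are restrictions of tensor products. One may equally keep $\tilde\Pi_\psi$ fixed and twist $\tilde\Pi_{\psi_H}$. The case $\theta=\theta_0$ gives the relations on the nonidentity component of $GO(2n)$.

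### 1.2. Earlier work

The tempered case is [X18]. To my knowledge the only proof of the general case is [X24], on which recent applications such as [Ta] rely. The microlocal approach to Arthur packets [C+, CO] assumes an enhanced Langlands correspondence and the Kazhdan–Lusztig hypothesis.

Xu's proof extends Mœglin's explicit construction to $\tilde G$ in three stages. It treats elementary parameters first, then parameters with discrete diagonal restriction, and then the general case. The middle stage defines each member by a signed recursive formula with explicit twisting characters and verifies the cancellations term by term. The proof also uses generalized Aubert involutions, change-of-order formulas, three normalizations of the pairing, and the Langlands correspondence for $\tilde G$ constructed in [X21].

### 1.3. What is new

Our proof needs none of these tools and uses no lemma of [X24]. Its inputs are the facts just recalled and those listed in §2. From Mœglin's theory we use only what is needed to state the theorem.

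The restriction to $G$ of a transfer from $\tilde H$ is known to be (1). So (iii) is only a statement about supports, and no signs or twisting characters need to be computed. The difficulty is to exclude terms $\tilde\pi-\tilde\pi\chi$, which vanish on $G$. Lemma 6 does this for the transfer itself, by looking at its most extreme exponent. The same lemma shows that all endoscopic groups give the same packet, and it yields stability. We also obtain infinitesimal characters directly from the tempered theorem, and we prove uniqueness without parametrizing any packet.

Several ideas come from earlier work:

- Choosing lifts with a common infinitesimal character is Xu's principle. Proposition 1(a) follows his induction, and statements of this kind go back to [Ha, Mo].
- Xu observed, for the constituents of his recursive formula, that a single Jacquet functor detects the representations not fixed by twisting [X24, §7.3].
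- Shifting a summand of $\psi$ is Mœglin's method [M11]. We use Atobe's variant [At].
- Lemma 5 is the highest-derivative argument of [J, AM].

## 2. Results used

### 2.1. Restriction and supports

For a Langlands parameter $\phi$ of $G$, let $X(\phi)$ be the group of characters of $\tilde G$ generated by the determinants of the irreducible orthogonal summands of $\phi$. Note that $\det\phi$ is trivial on $\tilde G$. Put
$$\lambda_\phi(w)=\phi\big(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\big),$$
and regard it as a parameter trivial on $SL_2$. Let $\phi_\psi$ be the Langlands parameter attached to $\psi$, and put $\lambda_\psi=\lambda_{\phi_\psi}$.

**(R)** Every irreducible representation of $G$ occurs in $\operatorname{Res}\tilde\pi$ for an irreducible $\tilde\pi$, unique up to twist. The constituents of $\operatorname{Res}\tilde\pi$ are pairwise distinct, even up to $\theta_0$, and have a common parameter $\phi(\tilde\pi)$. The stabilizer of $\tilde\pi$ under twisting is $X(\phi(\tilde\pi))$.

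For tempered representations this is [X18, Corollary 4.2 and Theorem 4.6]. The Langlands classification gives the general case. We say that $\tilde\pi$ *lies over* $\lambda_{\phi(\tilde\pi)}$.

A *twisted character* of type $(\theta,\omega)$ is a finite sum $D(f)=\sum\operatorname{tr}(\tilde\pi(f)\mathcal A_{\tilde\pi})$ over distinct $\tilde\pi$, where $\mathcal A_{\tilde\pi}:\tilde\pi\omega\to\tilde\pi^\theta$ is an isomorphism. These $\tilde\pi$ form $\operatorname{supp}D$, and each is fixed by $\omega$. Type $(1,1)$ gives the ordinary virtual characters.

Call a set *twist-free* if no two distinct members are twists of each other. A *lift* of a set $\Pi$ is a set $P$ with $\sum_P\operatorname{Res}\tilde\pi=\sum_\Pi\pi$. Every lift is twist-free. By (R), $\mathcal A_{\tilde\pi}$ preserves each constituent of $\operatorname{Res}\tilde\pi$. This gives the following.

**Support principle.** *Restriction is injective on twisted characters of a given type supported on a given twist-free set. If $\operatorname{supp}D$ is twist-free, then it is a lift of $\operatorname{supp}\operatorname{Res}D$.*

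### 2.2. Jacquet modules

Write $\times$ for parabolic induction in general linear groups, and $\tau\rtimes\tilde\sigma$ for induction from $GL(d)\times\tilde G_-$. Here the $GL(d)$-component is the action on an isotropic $d$-space.

For a cuspidal representation $c$ of $GL(d)$, let $\operatorname{Jac}_c$ be the coefficient of $c$ in the corresponding Jacquet module. For split $SO(2d)$ we sum over both orbits of isotropic $d$-spaces. In particular, representations of split $GSO(2)$ count as induced, not as cuspidal. On general linear groups, $L_c$ and $R_c$ remove $c$ from the left and from the right.

Let $\omega_\tau$ be the central character of $\tau$. Weyl invariance and the geometric lemma [T, B] give the character identities

$$\tau\rtimes\tilde\sigma=\tau^\vee\rtimes\tilde\sigma\omega_\tau,\tag{2}$$

$$\operatorname{Jac}_c(\tau\rtimes\tilde\sigma)=L_c\tau\rtimes\tilde\sigma+R_{c^\vee}\tau\rtimes\tilde\sigma\omega_c^{-1}+\tau\rtimes\operatorname{Jac}_c\tilde\sigma.\tag{3}$$

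Induction and Jacquet modules act on twisted characters, commute with restriction and twisting, and preserve stability.

For a word $w=(c_1,\dots,c_k)$, put $\operatorname{Jac}_w=\operatorname{Jac}_{c_k}\circ\cdots\circ\operatorname{Jac}_{c_1}$, and define $L_w$ in the same way. Call $w$ *initial* in $\tau$ if $L_w\tau\ne0$. The initial words of a product are the shuffles of initial words of its factors.

### 2.3. Transfer

A *decomposition* of $\psi$ is an expression $\psi=\psi_1\oplus\psi_2$ with both summands orthogonal. It is *proper* if both are nonzero. It defines $s=\pm(1,-1)$ and $H=G_1\times G_2$. We have $\omega=\det\psi_1$, and $\theta\ne1$ exactly when both dimensions are odd.

If $\dim\psi_i$ is odd, the parameter of $G_i$ is really $\psi_i\otimes\det\psi_i$. The same quadratic twist applies to representations of general linear groups passed between $G$ and $G_i$. We suppress it from the notation.

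For stable characters $S_i$ of $\tilde G_i$, let $S_1*S_2$ be the Whittaker-normalized transfer of $(S_1\otimes S_2)|_{\tilde H}$. We use the same notation for $G$.

**(T1)** Transfer commutes with restriction [X18, §3]. Twisting either $S_i$ by $\chi$ twists $S_1*S_2$ by $\chi$. A different lift of the endoscopic datum changes the transfer by a twist. If $\psi_1=0$, then $\chi*S_2$ is a twist of $S_2$.

**(T2)** Transfer commutes with parabolic induction [MW, I.3.4 and I.4.11]. Thus $(\tau\rtimes S_1)*S_2=\tau\rtimes(S_1*S_2)$, and similarly for $S_2$.

**(T3)** $\operatorname{Jac}_c(S_1*S_2)=(\operatorname{Jac}_cS_1)*S_2+S_1*(\operatorname{Jac}_cS_2)$.

The right sides use the endoscopic data inherited by the Levi subgroups. Formula (T3) is the coefficient of $c$ in the compatibility of transfer with Jacquet modules [Hi, Theorem 5.6], [X17a, §6 and Appendix C]. The other terms of that formula are properly induced on $GL(d)$, so they do not involve $c$. The latter reference treats twisting by an automorphism. As Xu remarks, this covers our quadratic $\omega$: apply it to $\tilde G\times GL(1)$, the automorphism $(g,x)\mapsto(\theta(g),\operatorname{sim}(g)x^{-1})$, and the representations $\tilde\pi\boxtimes\omega$.

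### 2.4. Packets of $G$

Let $I_\phi$ be the sum of the standard modules of the $L$-packet $\Pi_\phi$. Call a member, or its standard module, *generic* if its character of the component group is trivial. Let $\nu_a$ be the irreducible representation of $SL_2$ of dimension $a$. Let $u(\psi)$ be the irreducible representation of $GL(N)$ attached to $\psi$, a product of Speh representations.

**(A1)** $\Pi_\psi$ has a member with parameter $\phi_\psi$ [Ar, Proposition 7.4.1].

**(A2)** $S_\psi$ is a linear combination of the $I_\phi$ with $\lambda_\phi=\lambda_\psi$. Also $S_{\beta\oplus\psi\oplus\beta^\vee}=u(\beta)\rtimes S_\psi$ [Ar, §2.2].

**(A3)** Twisted transfer to $GL(N)$ is injective on stable characters. It sends $S_\psi$ to the twisted character of $u(\psi)$, and $I_\phi$ to that of the standard module of $\phi$. It carries $\operatorname{Jac}_c$ to $R_{c^\vee}L_c$. See [Ar, §2.2] and [X17a, §6].

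**(A4)** Let $\phi$ be discrete. Then $\operatorname{Jac}_cI_\phi=0$ unless $c=\rho|\cdot|^{(a-1)/2}$ with $\rho\otimes\nu_a\subset\phi$ and $a\ge2$. In that case it equals $I_{\phi'}$, where $\nu_a$ is replaced by $\nu_{a-2}$, and the generic member goes to the generic member [X17a, §7]. For bounded $\phi$ and square-integrable $\delta$, we have $\delta\rtimes I_\phi=I_{\delta\oplus\phi\oplus\delta^\vee}$, and its generic member comes from that of $I_\phi$ [Ar, §2.4].

### 2.5. Tempered packets of $\tilde G$

**(X)** Let $\phi$ be bounded. Then $\Pi_\phi$ has a lift with a single central character and with stable sum $I$. Every stable character supported above $\Pi_\phi$ is a linear combination of twists of $I$. So such a lift is unique up to twist. For a decomposition of $\phi$, the support of $I_1*I_2$ is such a lift [X18, Theorem 4.6 and Corollary 4.8].

A *standard character* of $\tilde G$ is a character $\delta_1\times\dots\times\delta_r\rtimes I_0$, where the $\delta_j$ are essentially square-integrable and $I_0$ is as in (X) for a discrete parameter. It is *discrete* if $r=0$.

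By (2), (A4) and (X), a standard character is the sum of the standard modules of a lift of some $\Pi_\phi$. Distinct standard characters are therefore linearly independent. Those with parameter $\phi$ form one orbit under twisting, with stabilizer $X(\phi)$.

## 3. Infinitesimal characters

**Proposition 1.** *To each irreducible $\tilde\pi$ one can attach a standard character $\inf(\tilde\pi)$, with parameter $\lambda_{\phi(\tilde\pi)}$ and the same central character as $\tilde\pi$. This map commutes with twisting and has the following properties.*

*(a) It is constant on the constituents of a standard character. It is also constant on those of $\tau\rtimes\tilde\sigma$ for irreducible $\tau,\tilde\sigma$.*

*(b) For standard $I_1,I_2$ and a fixed endoscopic datum, it is constant on $\operatorname{supp}(I_1*I_2)$. Its value there depends only on its values on $I_1$ and $I_2$.*

*Proof.* For a standard character $I$, let $\gamma(I)$ be the cuspidal support of its summand above the generic standard module. By (A4), $\gamma(\delta\rtimes I)$ is obtained by adjoining the cuspidal support of $\delta$ to $\gamma(I)$. If $I$ is discrete and $\operatorname{Jac}_cI\neq0$, then (A4) and (X) show that $\operatorname{Jac}_cI$ is standard and that $\gamma(I)=\gamma(c\rtimes\operatorname{Jac}_cI)$.

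Call a standard character *flat* if its parameter is trivial on $SL_2$. By induction on the rank, each $I$ with parameter $\phi$ has a flat $I^\flat$ with parameter $\lambda_\phi$ and $\gamma(I^\flat)=\gamma(I)$. A flat character has the form $c_1\times\dots\times c_k\rtimes I_0$, where $I_0$ consists of cuspidal representations by (A4). By (2) it is determined by $\gamma$, so $I^\flat$ is unique. Write $\delta^\flat$ for the product of the cuspidal support of $\delta$. Then

$$(\delta\rtimes I)^\flat=\delta^\flat\rtimes I^\flat,\qquad I^\flat=c\rtimes(\operatorname{Jac}_cI)^\flat\quad(I\text{ discrete},\ \operatorname{Jac}_cI\ne0).\tag{4}$$

Let $\tilde\pi$ have cuspidal support $(c_1,\dots,c_k;\tilde\sigma)$, and let $I_0$ be the discrete standard character containing $\tilde\sigma$. Define
$$\inf(\tilde\pi)=c_1\times\dots\times c_k\rtimes I_0^\flat.$$
This is well defined by (2), and it is compatible with induction and twisting.

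Every constituent $\tilde\pi$ of a standard $I$ has $\inf(\tilde\pi)=I^\flat$, by induction on the rank. If $I$ is not discrete, use the first formula in (4). If $I$ is discrete and some $\operatorname{Jac}_c\tilde\pi\ne0$, use the second. If $\tilde\pi$ is cuspidal, use the definition. This proves everything except (b).

By (T2) and (X), the nonempty set $\operatorname{supp}(I_1*I_2)$ consists of constituents of one standard character. We show by induction on the rank that $\inf(I_1*I_2)=\inf(I_1^\flat*I_2^\flat)$. If some $I_i$ is not discrete, this follows from (T2) and (4).

Suppose both are discrete and not both are flat. Choose $c$ with some $\operatorname{Jac}_cI_i\ne0$. By (T2) and (T3),
$$c\rtimes\operatorname{Jac}_c(I_1*I_2)=(c\rtimes\operatorname{Jac}_cI_1)*I_2+I_1*(c\rtimes\operatorname{Jac}_cI_2).$$
By the previous case, each nonzero term on the right has the value $\inf(I_1^\flat*I_2^\flat)$. The terms cannot cancel. If both are nonzero, their restrictions are induced from expressions (1) for the same bounded parameter, and the generic term has coefficient $1$ in each. So the left side is nonzero, and its value is $\inf(I_1*I_2)$. ∎

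Call a set *pure* if $\inf$ is constant on it. Call a twisted character pure if its support is.

Write $(\rho,a,b)$ for the irreducible representation $\rho\otimes\nu_a\otimes\nu_b$, and put $\eta_\rho=\det\rho$. Call $(\rho,a,b)$ *critical* if $\rho$ is orthogonal and $a\equiv b\pmod 2$. Call $\rho$ critical for $\psi$ if it occurs in a critical summand. Then $X(\lambda_\psi)$ is generated by the $\eta_\rho$ with $\rho$ critical. For $\tilde\pi$ over $\lambda_\psi$,

$$\inf(\tilde\pi\chi)=\inf(\tilde\pi)\iff\chi\in X(\lambda_\psi).\tag{5}$$

**Corollary 2.** *(a) A stable character whose support lies over one $\lambda$ is a linear combination of standard characters over $\lambda$. Hence $S_1*S_2$ is a pure twisted character whenever $S_1,S_2$ are pure and stable.*

*(b) $\Pi_\psi$ has a pure lift over $\lambda_\psi$. Every lift $P$ supports a unique character $S(P)$ with restriction $S_\psi$.*

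*(c) If $P$ is pure and $S(P)-S(P)\eta_\rho$ is stable for every critical $\rho$, then $S(P)$ is stable.*

*Proof.* (a) Expand the character in standard modules, as $\sum\tau\rtimes T_\tau$. Here $\tau$ runs over products of essentially square-integrable representations with negative exponents, and $T_\tau$ is essentially tempered. Each $T_\tau$ is supported above one $L$-packet, because a bounded parameter $\phi$ is determined by $\lambda_\phi$.

Among the $\tau$ that occur, take those with least central exponent, and among these take those of least rank. By the geometric lemma and Casselman's criterion, the sum of their $\tau\otimes T_\tau$ is the part of the Jacquet module with that exponent and rank. So these $T_\tau$ are stable, and (X) applies to them. Subtract these terms and repeat. The second assertion follows from Proposition 1(b).

(b) Lift all the $I_\phi$ in (A2) to standard characters with one prescribed value of $\inf$. This gives a pure stable character $S'$ with $\operatorname{Res}S'=S_\psi$. Both claims now follow from (R).

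(c) Choose $S'$ with the same value of $\inf$ as $P$. By (5), $S(P)-S'$ is a combination of differences $\tilde\pi-\tilde\pi\chi$ with $\chi\in X(\lambda_\psi)$. So the average of $S(P)$ over $X(\lambda_\psi)$ equals that of $S'$ and is stable. By hypothesis, $S(P)$ differs from its average by a stable character. ∎

We call a lift $P$ *stable* if $S(P)$ is stable.

## 4. Jacquet modules of packets

For $\beta=(\rho,a,b)$ put $A=(a+b)/2-1$ and $B=(a-b)/2$. Note that $B$ may be negative. When $\rho$ is fixed, the letter $x$ stands for $\rho|\cdot|^x$. The *segment* $[x,y]$ is the word $(x,x-1,\dots,y)$, and $\delta[x,y]$ is the corresponding essentially square-integrable representation. A Langlands parameter is a multiset of segments.

The Speh representation $u(\beta)$ corresponds to the following rectangle, with $b$ rows and $a$ columns:
$$\begin{matrix}B&B-1&\cdots&-A\\ B+1&B&\cdots&-A+1\\ \vdots&&&\vdots\\ A&A-1&\cdots&-B\end{matrix}$$
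Each skew shape in it corresponds to an irreducible representation. The operator $L_x$ deletes an upper left corner with entry $x$, and $R_x$ deletes a lower right corner with entry $x$. The result is zero if there is no such corner [KL].

**Lemma 3.** *Suppose $\operatorname{Jac}_wY\ne0$.*

*(a) If $Y$ is irreducible or standard with parameter $\phi$, then $w$ is a shuffle of initial parts of the segments of $\phi$.*

*(b) If $Y$ belongs to $\Pi_\psi$ or to a lift of it, then $w$ is initial in $u(\psi)$. The same holds if $Y=S(P_1)*S(P_2)$, where $P_1,P_2$ are stable lifts for a decomposition of $\psi$.*

*Proof.* Part (a) follows from (A3), because $I_\phi$ has nonnegative coefficients. For (b), decompose $\psi$ according to the parity of $b$. Then $s=s_\psi$, and (1) reads

$$S_{\psi_{\rm odd}}*S_{\psi_{\rm even}}=\sum_{\pi\in\Pi_\psi}\pi.\tag{6}$$

If $w$ is not initial in $u(\psi)$, then $\operatorname{Jac}_w$ kills the left side by (T3) and (A3). Hence it kills every member, and every lift of a member. The last assertion follows by (T3). ∎

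### 4.1. Two moves

Fix an orthogonal summand $\beta=(\rho,a,b)$ of $\psi$. Its *neighbours* are the other summands $(\rho,a',b')$, counted with multiplicity, that have the same $\rho$ and $A'-A\in\mathbb Z$. Only their rectangles can share letters with that of $\beta$.

Each of the following *moves* consists of an operator $J=\operatorname{Jac}_w$ and a new parameter $\psi^-$.

| Move | Allowed when | Word $w$ | $\beta$ is replaced by |
|---|---|---|---|
| Lowering | $a\ge3$, and $B>B'$ for all neighbours | first column $(B,B+1,\dots,A)$ | $(\rho,a-2,b)$ |
| Stripping | $b\ge2$, and $A>A'$ for all neighbours | first row $[B,-A]$ | $(\rho,a,b-2)$ |

**Lemma 4.** *Let $J$ be a move and $P$ a lift of $\Pi_\psi$. Then $J\sum_P\tilde\pi$ is the sum of a lift $JP$ of $\Pi_{\psi^-}$. Moreover $JS(P)=\pm S(JP)$, with a sign independent of $P$. For a decomposition with $\beta\subset\psi_1$ and stable lifts $P_i$,*
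$$J\big(S(P_1)*S(P_2)\big)=\pm S(JP_1)*S(P_2).\tag{7}$$

*Proof.* In any expression of $w$ as a shuffle of initial words of the factors of $u(\psi)$, all letters come from $u(\beta)$. For lowering, a nonempty initial word of a neighbour begins with $B'$, which is not in $w$. For stripping, $-A$ occurs only at the end of the first row of $\beta$, so that whole row must be used.

The same argument applies from the right. So removing $w$ on the left and its dual on the right turns $u(\psi)$ into the irreducible representation $u(\psi^-)$. By (A3), $JS_\psi=\pm S_{\psi^-}$.

By (T3) and Lemma 3(b), $J$ acts on $S_{\psi_1}*S_{\psi_2}$ and on $S(P_1)*S(P_2)$ only through the factor containing $\beta$. Apply this to (6). The parity of $b$ is unchanged, so
$$J\sum_{\pi\in\Pi_\psi}\pi=\pm\sum_{\pi\in\Pi_{\psi^-}}\pi.$$
Jacquet modules have nonnegative coefficients. So the sign is $+$, and $J\sum_P\tilde\pi$ is the sum of a lift. The support principle gives $JS(P)=\pm S(JP)$, and (7) follows. ∎

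### 4.2. The key lemma

**Lemma 5.** *Let $D$ be a twisted character and let $c\not\cong c^\vee$. If $\operatorname{Jac}_cD=0$, then $\operatorname{Jac}_c\tilde\pi=0$ for every $\tilde\pi\in\operatorname{supp}D$.*

*Proof.* Let $k$ be maximal such that $\operatorname{Jac}_c^k\tilde\pi\ne0$ for some member $\tilde\pi$. Each such member embeds in $c^k\rtimes\tilde\sigma$, with $\tilde\sigma$ irreducible and $\operatorname{Jac}_c\tilde\sigma=0$. Here $c^k=c\times\dots\times c$ is the only irreducible representation with its cuspidal support.

By (3), $\operatorname{Jac}_c^k(c^k\rtimes\tilde\sigma)=k!\,\tilde\sigma$. So the $c^k$-part of the Jacquet module of $c^k\rtimes\tilde\sigma$ is the irreducible representation $c^k\otimes\tilde\sigma$, and it comes from $\tilde\pi$. Thus $\tilde\sigma$ determines $\tilde\pi$, and $\operatorname{Jac}_c^k$ sends the $\tilde\pi$-term of $D$ to a nonzero twisted character of $\tilde\sigma$. Hence $\operatorname{Jac}_c^kD\ne0$, which forces $k=0$. ∎

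Suppose that $\phi(\tilde\pi)$ contains a segment $[x,-A]$ with $x<A$, and contains no letter $-A-j$ with $j\ge1$ an integer. Let $\tilde\pi'$ be obtained by deleting this segment from the Langlands data. Then

$$\tilde\pi\hookrightarrow\delta[x,-A]\rtimes\tilde\pi'.\tag{8}$$

Indeed, $\tilde\pi$ is the socle of its standard module, ordered by increasing exponents. Any earlier segment on the same cuspidal line is contained in $[x,-A]$. So $\delta[x,-A]$ commutes to the front. The same holds for $G$.

Now assume that $A>0$ and that $A>A'$ for all neighbours of $\beta$. A parameter $\phi$ with $\lambda_\phi=\lambda_\psi$ then has exactly one segment containing $-A$. Write it as $[x(\phi),-A]$. For $Y$ irreducible or standard with parameter $\phi$, put $x(Y)=x(\phi)$. For $y<A$ we have

$$\operatorname{Jac}_{[y,-A]}Y=\begin{cases}0&\text{if }y<x(Y),\\ Y'&\text{if }y=x(Y),\end{cases}\tag{9}$$

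where $Y'$ is obtained by deleting the segment. Note that $Y'$ and $y$ determine $Y$.

The first case of (9) is Lemma 3(a). For the second, apply (3) to $\delta[y,-A]\rtimes Y'$. The letter $-A$ can only be reached by removing all of $\delta[y,-A]$ from the left, so the result is $Y'$. For irreducible $Y$, conclude with (8).

Call a critical summand $\beta$ *dominant* if $B>0$ and $B>A'$ for all its neighbours. For dominant $\beta$, let $\Omega$ be the set of irreducible $\tilde\pi$ over $\lambda_\psi$ with $x(\tilde\pi)=B<A$. It is empty if $b=1$. By (9), stripping maps $\Omega$ injectively to irreducible representations.

**Lemma 6.** *Let $\beta$ be dominant. Let $D$ be a twisted character with support over $\lambda_\psi$. Assume that $\operatorname{Jac}_wD=0$ whenever $w$ is not initial in $u(\psi)$. Then every member of $\operatorname{supp}D$ outside $\Omega$ is fixed by $\eta_\rho$. If $b\ge2$ and $J$ strips $\beta$, then*
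$$\operatorname{supp}JD=J(\Omega\cap\operatorname{supp}D).$$

*Proof.* Let $x$ be the least value of $x(\tilde\pi)$ on the support. If $x<A$, then (9) gives $\operatorname{Jac}_{[x,-A]}D\ne0$. So $[x,-A]$ is initial in $u(\psi)$, and it must contain the first row of $\beta$. Hence $x\ge B$.

A letter $y>B$ is neither self-dual nor initial in $u(\psi)$. By Lemma 5, $\operatorname{Jac}_y$ kills every member of the support. By (8), no member has $B<x(\tilde\pi)<A$.

So every member outside $\Omega$ has $x(\tilde\pi)=A$. Its parameter contains the orthogonal summand $\rho\otimes\nu_{2A+1}$, whose determinant is $\eta_\rho$. Now apply (R) and (9). ∎

## 5. Proof of the theorem

Define the *packets* of $\psi$ recursively, in three cases.

- If $\psi$ is zero or irreducible, a packet is a stable lift of $\Pi_\psi$.
- If $\psi=\beta\oplus\beta^\vee$ with $\beta$ irreducible and not orthogonal, a packet is a pure lift.
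- Otherwise $\psi$ has proper decompositions. A packet is then a stable lift $P$ such that $\operatorname{supp}(S(P_1)*S(P_2))$ is a twist of $P$, for every proper decomposition and all packets $P_i$ of $\psi_i$.

A twist of a packet is a packet. Call $\psi$ *good* if it and all its orthogonal subrepresentations have packets. Steps 1–4 show that every $\psi$ is good.

### Step 1. Parameters with no proper decomposition

*For these parameters, packets exist, are pure and stable, and are unique up to twist.*

In the second case of the definition, $X(\lambda_\psi)=1$. The claim then follows from (5) and Corollary 2. The case $\psi=0$ is trivial, so let $\psi=(\rho,a,b)$.

Let $P$ be a pure lift. If $\psi$ is not critical, $P$ is stable by Corollary 2(c). If $\psi$ is critical, expand $S(P)$ in standard modules. Each of them either has a summand $\rho\otimes\nu_k$ with $k$ odd in its parameter, and so is fixed by $\eta_\rho$, or has the form $\tau\rtimes\chi$. Thus

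$$S(P)-S(P)\eta_\rho\ \text{ is a linear combination of characters }\ \tau\rtimes\chi.\tag{10}$$

These are induced from $GL(n)\times GL(1)$ and hence are stable. By Corollary 2(c), $P$ is stable.

We prove uniqueness by induction on $b$. For $b\le1$ the set $\Pi_\psi$ is a singleton. Let $b\geq2$, let $J$ be stripping, and let $P,Q$ be stable lifts. By Lemma 4 and induction, we may twist $Q$ so that $JP=JQ$. Then $T=S(P)-S(Q)$ is stable and $JT=0$.

Suppose $T\ne0$. Expand it in standard characters $I$, and let $x$ be the least $x(I)$ that occurs. If $x<A$, then $\operatorname{Jac}_{[x,-A]}T\ne0$ by (9). If $x=A$, then by (3) and (A4) each $\operatorname{Jac}_AI$ is standard, with $\nu_{2A+1}$ replaced by $\nu_{2A-1}$. This replacement is injective on parameters and preserves $X(\phi)$. So it is injective on standard characters, and $\operatorname{Jac}_AT\ne0$.

In both cases $\operatorname{Jac}_xT\ne0$, so $x=B$ by Lemma 3(b). Since $B<A$, the first case gives $JT\ne0$, a contradiction.

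### Step 2. Properties of good parameters

*Let $\psi$ be good.*

*(a) Its packets are pure and unique up to twist.*

*(b) Two packets that share a member with parameter $\phi_\psi$ are equal.*

*(c) For any move $J$ and packet $P$, the set $JP$ is a packet. Hence $\psi^-$ is good.*

Part (a) follows by induction from Step 1 and Corollary 2(a).

In (b), the two packets differ by an element of $X(\phi_\psi)$, by (R). This group is generated by characters $\det\beta$, with $\beta$ an irreducible orthogonal summand of $\psi$. If $\beta=\psi$, this character is trivial. Otherwise a packet is the support of a twisted character with $\omega=\det\beta$, so $\det\beta$ fixes each of its members.

We prove (c) by induction on $N$. By Lemma 4, $JP$ is a stable lift, which settles the case of irreducible $\psi$. For reducible $\psi$, take a proper decomposition with $\beta\subset\psi_1$. By induction $JP_1$ is a packet. By (7), the support of $S(JP_1)*S(P_2)$ lies in a twist of $JP$, and by the support principle it equals that twist.

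Every proper decomposition of $\psi^-$ arises in this way. If there is none, then the move deletes $\beta$. In that case take $\psi_1=\beta$, which shows that $JP$ is a twist of $P_2$.

### Step 3. All transfers have the same support

We now show that $\psi$ is good, by induction on the sum of the $b$'s over its irreducible summands. By Step 1 we may assume that $\psi$ has a proper decomposition.

For each critical $\rho$, choose a critical summand $(\rho,a,b)$ with maximal $B$, and replace $a$ by $a+2t$. For large $t$ this summand is dominant. The sum of the $b$'s is unchanged, and repeated lowering recovers $\psi$. By Step 2(c), we may therefore assume that **every critical $\rho$ has a dominant summand**. By induction, all proper orthogonal subrepresentations of $\psi$ are good, and so is every parameter obtained by stripping.

By (A1), fix $\tilde\pi_0$ above a member of $\Pi_\psi$ with parameter $\phi_\psi$. For each proper decomposition $s$, choose packets $P_1,P_2$ and put
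$$D_s=S(P_1)*S(P_2).$$
Its restriction is (1), whose support is $\Pi_\psi$. Twist $P_1$ so that $\tilde\pi_0\in\operatorname{supp}D_s$. Then
$$U=\bigcup_s\operatorname{supp}D_s$$
is pure by Corollary 2(a). By Lemma 3(b), each $D_s$ satisfies the hypotheses of Lemma 6.

*We claim that $U$ is twist-free.* Suppose it contains $\tilde\pi$ and $\tilde\pi\chi\ne\tilde\pi$. By (5) there is a critical $\rho$ with $\tilde\pi\eta_\rho\ne\tilde\pi$. Apply Lemma 6 to its dominant summand. Both $\tilde\pi$ and $\tilde\pi\chi$ lie in $\Omega$. In particular $b\ge2$, so $\tilde\pi_0\in\Omega$ as well.

Let $J$ strip this summand. By (7) and Step 2(c), each $\operatorname{supp}JD_s$ is a packet of $\psi^-$. By Lemma 6, each contains $J\tilde\pi_0$, whose parameter is $\phi_{\psi^-}$. By Step 2(b), they are all the same packet. That packet contains the distinct twists $J\tilde\pi$ and $(J\tilde\pi)\chi$, which is impossible.

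This proves the claim. By the support principle, $U$ is a lift of $\Pi_\psi$, and $\operatorname{supp}D_s=U$ for every $s$.

### Step 4. Stability

Put $S=S(U)$. By Corollary 2(c), it suffices to show that $S-S\eta_\rho$ is stable for each critical $\rho$. Let $\beta=(\rho,a,b)$ be its dominant summand. Let $D=D_s$ correspond to the decomposition $\psi=\beta\oplus\psi_2$.

If $a,b$ are odd, then $D$ has $\omega=\eta_\rho$. So $\eta_\rho$ fixes every member of $U$, and $S-S\eta_\rho=0$.

If $a,b$ are even, then $D$ is an ordinary character. By (10), (T1) and (T2), $D-D\eta_\rho$ is a linear combination of characters $\tau\rtimes S(P_2)\chi$. So it is stable.

To compare $S$ with $D$, let $K$ be the composite of the $b/2$ strippings that delete $\beta$. By Lemma 4, $KS$ and $KD$ are both supported on the lift $KU$, and both restrict to $\pm S_{\psi_2}$. Hence $K(S-\varepsilon D)=0$ for some sign $\varepsilon$. The nonzero $K\tilde\pi$ with $\tilde\pi\in U$ are linearly independent, because their sum is multiplicity free. So $K$ kills every member of $\operatorname{supp}(S-\varepsilon D)$.

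On the other hand, $\beta$ stays dominant until it is deleted. Apply Lemma 6 to $S(U)$, then to $S(JU)$, and so on. Each stripping sends a member not fixed by $\eta_\rho$ to an irreducible representation not fixed by $\eta_\rho$. So $K$ kills no such member. It follows that $S-\varepsilon D$ is fixed by $\eta_\rho$, and
$$S-S\eta_\rho=\varepsilon(D-D\eta_\rho)$$
is stable.

Thus $U$ is a packet, and every parameter is good.

### Step 5. Parabolic induction

*If $P$ is a packet of $\psi$ and $\beta=(\rho,a,b)$ is any irreducible parameter, then $u(\beta)\rtimes S(P)=S(Q)$ for a packet $Q$ of $\beta\oplus\psi\oplus\beta^\vee$.*

By (A2) and the support principle, it suffices to show that the support is a packet. By (T2), $u(\beta)\rtimes S(P)$ is a twist of $(u(\beta)\rtimes1)*S(P)$. So we may assume $\psi=0$. The character $u(\beta)\rtimes1$ is the sum of a pure lift, by (A2) and Proposition 1(a). It remains to show that pure lifts of $\Pi_{\beta\oplus\beta^\vee}$ are unique up to twist.

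If $\beta$ is not critical, this follows from (5). If it is critical, the group in (5) is generated by $\eta_\rho$. It then suffices to show that at most one member of a lift is not fixed by $\eta_\rho$. By (R), this follows from the next claim.

*On $G$, at most one constituent $\pi$ of $u(\beta)\rtimes1$ has a parameter with no self-dual segment.*

We use induction on $b$, the case $b=0$ being trivial. The parameter of such a $\pi$ has two segments $[x_i,-A]$ with $x_i<A$. By (8), $\operatorname{Jac}_{x_i}\pi\ne0$. So $x_1=x_2=B$ by Lemma 3(b), and $b\ge2$. Deleting both segments gives a representation $\pi''$ of the same kind, which determines $\pi$.

By (8), $\pi''$ occurs in $\operatorname{Jac}_{[B,-A]}^2(u(\beta)\rtimes1)$. In (3), the two letters $-A$ force the removal of the first row from the left and the last row from the right. So this Jacquet module is a multiple of $u(\rho,a,b-2)\rtimes1$. By induction $\pi''$ is unique, and so is $\pi$.

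### Step 6. Conclusion

A packet is pure, so it has a single central character. Twist it so that this character is $\tilde\zeta$, and call the result $\tilde\Pi_\psi$. It is a stable lift, which gives (ii) and the identity in (i).

Let $s$ be semisimple. Its eigenspaces give
$$\psi=\psi_1\oplus\psi_2\oplus\bigoplus_j(\xi_j\oplus\xi_j^\vee),$$
where $\psi_1,\psi_2$ belong to the eigenvalues $\pm1$. Let $u$ be the product of the $u(\xi_j)$. By (T2), the transfer in (iii) is
$$u\rtimes\big(S(P_1)*S(P_2)\big)=\big(u\rtimes S(P_1)\big)*S(P_2).$$
By Step 5 and the definition of a packet, its support is a twist of $\tilde\Pi_\psi$. By (T1), its restriction is (1). Different members have disjoint restrictions, so each $\mathcal A_{\tilde\pi}$ has the stated normalization. This proves (iii).

When $\theta=1$ and $\omega=1$, the operators $\mathcal A_{\tilde\pi}$ are scalars. Comparing $s$ with $1$ gives the rest of (i).

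Finally, suppose that another family of sets satisfies (i)–(iii). By induction on $N$, each of its sets is a packet. For irreducible $\psi$ this follows from (i) and (ii). For $\psi=\beta\oplus\beta^\vee$ with $\beta$ irreducible and not orthogonal, use (iii) with $H=GL(n)$, together with Step 5. Otherwise use (iii) for one proper decomposition.

Packets are unique up to twist, and a twist that preserves the central character lies in $X$. This proves the theorem. ∎
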